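\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Match}{\mathsf{Match}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[Equations and Inequations over Ordinal Multiplication]
{Decidability and Undecidability of Equations and Inequations over
Ordinal Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existential logic of ordinals under multiplication. We show
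that the existential theory of $(\alpha,\times)$ is undecidable for every
ordinal $\alpha\ge\omega^\omega$. This needs no constants and only one
inequation. The proof is a reduction from word equations with length
constraints, which were recently shown to be undecidable.

We then show that the inequation cannot be dispensed with: it is decidable
whether a system of multiplicative equations with constants has a solution
in nonzero ordinals. The reason is that every solution can be truncated to
one that is described by a bounded number of concatenations and
repetitions. The first result answers a question of B\`es and Choffrut,
and the second a question raised by B\`es in 2002.
\end{abstract}

\maketitle

\section{Introduction}

The product $xy$ of two ordinals is the order type of $y$ consecutive
copies of $x$. For example, $\omega\cdot2=\omega+\omega$, whereas
$2\cdot\omega=\omega$. On successor ordinals, this operation behaves much
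like the concatenation of words: the ordinals $\omega+1$ and $\omega+2$
generate a free monoid. A limit ordinal, on the other hand, erases most of
what stands on its left. Both $(\omega+1)\omega$ and $(\omega+2)\omega$
equal $\omega^2$, so only the degree of the left factor survives. This
paper determines how these two behaviours affect the problem of solving
equations.

\subsection*{The logic of ordinal multiplication}
We identify an ordinal $\alpha$ with the set of smaller ordinals and
consider first-order formulas over $(\alpha,\times)$. The infinite ordinals
that are closed under multiplication are those of the form
$\omega^{\omega^\lambda}$. For other $\alpha$, we read $\times$ as a ternary
relation. Typical sentences are
\begin{align*}
\varphi_1\colon\quad&\forall x,y,z\colon\ (x\ne0\wedge xy=xz)\implies y=z,\\
\varphi_2\colon\quad&\exists x\colon\ x\ne0\wedge(\omega+1)x=(\omega+2)x,\\
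\varphi_3\colon\quad&\forall x,y,z\colon\ xz=yz\implies zx=zy.
\end{align*}
The first one is the law of left cancellation, and it is true. The second
asks for a nonzero solution of an \emph{equation with constants}. It has no
solution among successors, but $x=\omega$ solves it. The third is a
\emph{quasi-identity}, that is, a universally quantified implication from
finitely many equations to one equation, without constants. It holds for
finite ordinals and fails for $(x,y,z)=(1,2,\omega)$. Refuting a
quasi-identity amounts to solving a system of equations together with one
inequation.

\subsection*{State of the art}
The first-order theories of $(\omega,\times)$ and of ordinal addition are
decidable~\cite{Mos52,Buc65}. B\`es proved that the theory of
$(\alpha,\times)$ is decidable if and only if
$\alpha<\omega^\omega$~\cite{Bes02}. B\`es and Choffrut sharpened the negative
part: for $\lambda\ge1$, the $\exists^*\forall^6$ fragment of
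$(\omega^{\omega^\lambda},\times)$ is undecidable~\cite{BC19}. They also showed
that the existential fragment with constants can simulate both word
equations and existential arithmetic with addition and divisibility. On
the positive side, they proved that the existential theory is decidable if
all constants and unknowns are successor ordinals below a given ordinal
less than $\varepsilon_0$~\cite{BC18}.

\subsection*{Objectives of this paper}
Two questions are left open in the introduction of~\cite{BC19}.
\begin{enumerate}[label=(Q\arabic*)]
\item Is the existential theory of $(\alpha,\times)$ decidable when
$\alpha\ge\omega^\omega$?
\item Can one decide whether a system of multiplicative equations with
constants has a solution?
\end{enumerate}
The second goes back to~\cite{Bes02}. It is posed again
in~\cite[Section~4]{BC18}, where the unknowns range over the nonzero
ordinals below an ordinal closed under multiplication. Our aim is to
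answer both.

\subsection*{Summary of results}
The answer to (Q1) is no, for every $\alpha\ge\omega^\omega$. In fact, one
cannot even decide whether a quasi-identity holds for all ordinals
(Corollary~\ref{cor:undec}). Right multiplication by a limit ordinal
compares degrees, which play the role of lengths, and one inequation
prevents the unknowns from erasing each other. Most of the work goes into
avoiding constants, since the ordinals that stand for letters are then
unknowns of arbitrary size.

The answer to (Q2) is yes, below every $\omega^{\omega^\lambda}$ and also in
the class of all ordinals (Theorem~\ref{thm:dec}). Constants are taken below
$\varepsilon_0$, so that they can be written down in Cantor normal form.
Here erasure works in our favour. We delete as many terms from a solution
as the equations permit, and show that what remains is obtained from a
bounded number of letters by a bounded number of copying steps. The
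existence of such a solution is a question about addition and divisibility
of integers. Makanin's algorithm for word equations~\cite{Mak77} is not
used. Table~\ref{tab:results} shows the resulting picture.

\begin{table}[ht]
\begin{tabular}{l|cc}
 & equations & equations and inequations\\\hline
successor ordinals only & decidable~\cite{BC18} & decidable~\cite{BC18}\\
all ordinals below $\omega^{\omega^\lambda}$, $\lambda\ge1$
 & \textbf{decidable} & \textbf{undecidable}
\end{tabular}
\medskip
\caption{The bold entries are new. Decidability holds with constants, and
undecidability holds without them.}\label{tab:results}
\end{table}

\subsection*{Related work}
Our undecidability result rests on the recent theorem that word equations
with length constraints are undecidable. It was announced by Li (see the
account in~\cite{MS26}) and by Gambhir~\cite{Gam26}, and Mansutti and
Starchak gave another proof~\cite{MS26}. Two devices in our reduction come
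from~\cite{BC19}: comparing degrees by an equation $x\omega=y\omega$, and
obtaining multiples of a degree from a commutation equation. Reading a word
at equally spaced positions, after forcing its length to be a multiple of
the spacing, is also done in~\cite[Lemma~2.4]{MS26}.

The compressed descriptions in our decision procedure are a variant of the
collage systems of Kida et al.~\cite{Kid03}, and comparing compressed words
by means of the Fine--Wilf theorem is a standard technique. The closest
precedent for our use of divisibility is the work of Lin and
Majumdar~\cite{LM21}, who accelerate loops in this way for a class of
quadratic word equations with length constraints.

\subsection*{Outline of the paper}
Section~\ref{sec:basics} collects the facts that we need about ordinals and
the results that we quote. Section~\ref{sec:undec} answers (Q1) and
Section~\ref{sec:dec} answers (Q2). These two sections can be read
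independently.

\section{Ordinals and their products}\label{sec:basics}

\subsection*{Normal forms}
Every nonzero ordinal has a unique Cantor normal form
\[
x=\omega^{e_n}c_n+\dots+\omega^{e_1}c_1+\omega^{e_0}c_0,
\]
with ordinals $e_n>\dots>e_0$ and positive integers $c_i$. Its \emph{degree}
is $\deg x=e_n$, its \emph{valuation} is $\val x=e_0$, and its \emph{leading
coefficient} is $\lc x=c_n$. It is a \emph{successor} if $\val x=0$ and a
\emph{limit} otherwise. We write $x(e)$ for the coefficient of $\omega^e$ in
$x$, which is $0$ if there is no such term, and $x^-$ for $x$ without its
leading term. We have $x<\omega^{\omega^\lambda}$ if and only if
$\deg x<\omega^\lambda$.

\subsection*{Sums and products}
We refer to~\cite{Sie65} for the following rules. For $\eta\ne0$, the sum
$\xi+\eta$ consists of the terms of $\xi$ with exponent above $\deg\eta$, then
the term with exponent $\deg\eta$ and coefficient $\xi(\deg\eta)+\lc\eta$, and
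then $\eta^-$. Addition is left cancellative.

Let $y,z\ne0$ and write $z=z'+k$, where $k\in\N$ and $z'$ is zero or a
limit. Then
\begin{equation}\label{eq:prod}
yz=\begin{cases}
\omega^{\deg y}z' & \text{if $k=0$,}\\
\omega^{\deg y}z'+\omega^{\deg y}(\lc y\cdot k)+y^- & \text{if $k>0$.}
\end{cases}
\end{equation}
Here $\omega^{\deg y}z'$ is obtained from $z'$ by replacing each exponent $e$
with $\deg y+e$. We use the following standard consequences.

\begin{fact}\label{fact:basic}
Let $y,y',z$ be nonzero ordinals.
\begin{enumerate}[label=(\alph*)]
\item We have $\deg(yz)=\deg y+\deg z$.
\item The product $yz$ is a successor if and only if $y$ and $z$ are.
\item If $z$ is a limit, then $yz=y'z$ if and only if
$\deg y+\val z=\deg y'+\val z$.
\item If $zy=zy'$, then $y=y'$. If $z$ is a successor and $yz=y'z$, then
$y=y'$.
\end{enumerate}
\end{fact}

\subsection*{Words and integers}
A \emph{word system} is a finite set of equations $U=V$ and length
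equalities $|U|=|V|$, where $U$ and $V$ are words over the letters $0,1$ and
some variables. A solution assigns a possibly empty word in $\{0,1\}^*$ to
each variable.

\begin{theorem}[{\cite[Theorem~5]{Gam26}}; see also~\cite{MS26}]\label{thm:wel}
It is undecidable whether a word system has a solution.
\end{theorem}

\begin{theorem}[Bel'tyukov~\cite{Bel76}, Lipshitz~\cite{Lip78}]\label{thm:pad}
The existential theory of $(\N,0,1,+,\mid)$, where $\mid$ is divisibility,
is decidable.
\end{theorem}

For a nonempty word $u$, let $u^\infty=uuu\cdots$.

\begin{theorem}[Fine and Wilf~\cite{FW65}]\label{thm:fw}
If $u^\infty$ and $v^\infty$ have a common prefix of length $|u|+|v|$, then
they are equal.
\end{theorem}

\section{Undecidability}\label{sec:undec}

The goal of this section is the following reduction.

\begin{theorem}\label{thm:red}
Given a word system $\cS$, one can compute a system $\cE$ of multiplicative
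equations and one inequation, without constants, such that the following
are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cS$ has a solution;
\item $\cE$ has a solution in ordinals below $\omega^\omega$;
\item $\cE$ has a solution in ordinals.
\end{enumerate}
\end{theorem}

\subsection{Reading a word off an ordinal}
We first explain how to extract binary words from arbitrary ordinals. Fix
an ordinal of the form $\theta=\omega^E$, which will serve as a unit of
length. Let $T$ be the set of nonzero ordinals of degree less than
$\theta\omega$, and let $S$ be the set of successors in $T$. For $a\in T$,
define $\ell(a)\in\N$ by
\[ \theta\cdot\ell(a)\le\deg a<\theta\cdot(\ell(a)+1). \]
For $k\in\N$, the \emph{$k$-th cell} $a[k]$ of $a$ is the function that maps
each $r<\theta$ to the coefficient $a(\theta k+r)$. The ordinal $a$ is
determined by its cells.

\begin{lemma}\label{lem:cells}
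For $a,b\in T$, we have $ab\in T$ and $\ell(ab)=\ell(a)+\ell(b)$. If
$\ell(b)\ge1$, then $\deg(ab)$ depends only on $\ell(a)$ and $b$. For
$a,b\in S$, we have
\begin{align}
(ab)[k]&=a[k] &&\text{for $0\le k<\ell(a)$,}\label{eq:left}\\
(ab)[\ell(a)+k]&=b[k] &&\text{for $k\ge1$.}\label{eq:right}
\end{align}
\end{lemma}
\begin{proof}
The ordinals below $\theta$ are closed under addition and are absorbed by
$\theta$ from the left. So for $r<\theta$ and $k\ge1$,
\[ \deg a+(\theta k+r)=\theta\cdot(\ell(a)+k)+r, \]
while $\theta\cdot\ell(a)\le\deg a+r<\theta\cdot(\ell(a)+1)$. This gives the
claims about $\ell$ and the degree. By~\eqref{eq:prod}, the terms of $ab$ with
exponent below $\deg a$ are those of $a^-$, which gives~\eqref{eq:left}. The
terms of $ab$ with exponent at least $\theta\cdot(\ell(a)+1)$ are the shifted
terms of $b$ with exponent at least $\theta$, which gives~\eqref{eq:right}.
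\end{proof}

Two distinct ordinals of the same length might differ only in their first
or last cells, which are not preserved by products. We therefore pad them
before using them as letters.

\begin{lemma}\label{lem:letters}
Let $p,q\in S$ be distinct, with $\ell(p)=\ell(q)=h\ge1$. Put
\[ P_0=p^3qp^3,\qquad P_1=p^7,\qquad m=7h, \]
and let $S_m$ be the monoid of all $a\in S$ such that $m$ divides $\ell(a)$.
\begin{enumerate}[label=(\alph*)]
\item There is a monoid morphism $\mu\colon S_m\to\{0,1\}^*$ with
$\mu(P_0)=0$, $\mu(P_1)=1$, and $|\mu(a)|=\ell(a)/m$ for all $a$.
\item Every $y\in S$ with $yP_0=P_0y$ belongs to $S_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{fact:basic}(d), $P_0\ne P_1$. By~\eqref{eq:left}
and~\eqref{eq:right}, their $k$-th cells agree for $k<3h$ and for $k>4h$.
Hence there is an integer $k_0$ with $3h\le k_0\le4h$ and
$P_0[k_0]\ne P_1[k_0]$.

(a) If $\ell(a)=jm$, let $\mu(a)=b_0\cdots b_{j-1}$, where $b_i=0$ if
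$a[im+k_0]=P_0[k_0]$ and $b_i=1$ otherwise. Since $1\le k_0<m$,
equations~\eqref{eq:left} and~\eqref{eq:right} show that $\mu$ is a morphism.
The other properties are immediate.

(b) For $k\ge1$, the cells $P_0^n[k]$ and $p^n[k]$ do not depend on $n$ once
$n$ is large, by~\eqref{eq:left}. Call them $s_k$ and $s'_k$.
By~\eqref{eq:right}, the sequence $(s_k)_{k\ge1}$ has period $m$ and the
sequence $(s'_k)_{k\ge1}$ has period $h$. We have $s_{k_0}\ne s'_{k_0}$. On the
other hand, large powers of $P_0$ begin with $(p^3q)p^6$ and large powers
of $p$ begin with $p^4p^6$. Therefore
\begin{equation}\label{eq:agree}
s_k=p^6[k-4h]=s'_k\qquad\text{for $4h<k<10h$.}
\end{equation}

We claim that the least period of $(s_k)$ is $m$. Otherwise it is a proper
divisor of $m$, and so it has a multiple $g$ with $h<g\le m/2$. The three
indices $k_0+g$, $k_0+g+2h$ and $k_0+2h$ all lie in the range
of~\eqref{eq:agree}. Thus
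\[
s_{k_0}=s_{k_0+g}=s'_{k_0+g}=s'_{k_0+g+2h}=s_{k_0+g+2h}
=s_{k_0+2h}=s'_{k_0+2h}=s'_{k_0},
\]
a contradiction.

Now let $y$ commute with $P_0$. For $k\ge1$ and large $n$,
\[
s_{\ell(y)+k}=(P_0^ny)[\ell(y)+k]=(yP_0^n)[\ell(y)+k]=P_0^n[k]=s_k .
\]
So $\ell(y)$ is zero or a period of $(s_k)$. Every period of an infinite
periodic sequence is a multiple of the least one, so $m$ divides $\ell(y)$.
\end{proof}

\subsection{The reduction}
\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $X_1,\dots,X_n$ be the variables of $\cS$. The unknowns of $\cE$ are
$p,q,z$ and $x_i,y_i$ for $1\le i\le n$. We use the abbreviations
\[ P_0=p^3qp^3,\qquad P_1=p^7,\qquad t=pq\,x_1y_1\cdots x_ny_n . \]
For a word $U$ over letters and variables, let $\widehat U$ be the product
obtained by replacing $0$, $1$ and $X_i$ with $P_0$, $P_1$ and $x_i$. The
system $\cE$ is
\begin{align}
&pz=zz,\qquad pz=qz,\label{eq:E1}\\
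&y_iP_0=P_0y_i,\qquad x_iz=y_iz &&\text{for $1\le i\le n$,}\label{eq:E2}\\
&p\,\widehat U=p\,\widehat V &&\text{for each equation $U=V$ of $\cS$,}
\label{eq:E3}\\
&p\,\widehat Uz=p\,\widehat Vz &&\text{for each equality $|U|=|V|$ of $\cS$,}
\label{eq:E4}\\
&zppt\ne zqpt.\label{eq:E5}
\end{align}
The leading $p$ in~\eqref{eq:E3} and~\eqref{eq:E4} only serves to avoid empty
products.

Suppose that (i) holds. Take $p=\omega+1$, $q=\omega+2$ and $z=\omega$. If the
solution of $\cS$ assigns the word $W_i$ to $X_i$, take $x_i=\widehat{W_i}$ and
$y_i=P_0^{|W_i|}$. Both have degree $7|W_i|$. Equations
\eqref{eq:E1}--\eqref{eq:E4} hold by Fact~\ref{fact:basic}(a) and~(c). Since
$pt$ is a successor and $p\ne q$, Fact~\ref{fact:basic}(d)
gives~\eqref{eq:E5}. This proves (ii), and (ii) trivially implies (iii).

Now consider any solution of $\cE$ in ordinals. We recover a solution of
$\cS$ in five steps.
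\begin{enumerate}
\item \emph{The ordinal $z$ is a limit.} By~\eqref{eq:E5}, all unknowns are
nonzero and $p\ne q$. Since $pz=qz$, Fact~\ref{fact:basic}(d) shows that $z$
is not a successor. Put $v=\val z$ and $e=\deg v$.

\item \emph{Multiplication by $z$ compares lengths.} From $pz=zz$ we get
\[ \deg p+v=\deg z+v\ge v+v>v. \]
Hence $\deg p\ge\omega^e$. Let $E=\deg(\deg p)$, so that $E\ge e$, and define
$T$, $S$ and $\ell$ with respect to $\theta=\omega^E$. Then $p\in T$ and
$\ell(p)\ge1$.

Suppose that $a\in T$, $b\ne0$ and $az=bz$. Then $\deg a+v=\deg b+v$. By the
rule for sums, $\deg a$ and $\deg b$ have the same coefficients at all
exponents $\ge e$, and in particular at all exponents $\ge E$. Thus $b\in T$
and $\ell(a)=\ell(b)$. In particular, $q\in T$ and $\ell(q)=\ell(p)$.

\item \emph{All $x_i$ and $y_i$ are in $T$.} If $\deg y_i\ge\theta\omega$, then
\[ \deg P_0+\deg y_i=\deg y_i<\deg y_i+\deg P_0, \]
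which contradicts~\eqref{eq:E2}. So $y_i\in T$. By Step~2, also $x_i\in T$
and $\ell(x_i)=\ell(y_i)$.

\item \emph{All of $p,q,x_i,y_i$ are successors.} By Lemma~\ref{lem:cells},
$\deg(pp)=\deg(qp)$. If $t$ were a limit, we would have $ppt=qpt$,
contrary to~\eqref{eq:E5}. So $t$ is a successor, and so is each of its
factors.

\item \emph{The words.} Lemma~\ref{lem:letters} now applies to $p$ and $q$.
By part~(b), $y_i\in S_m$, and hence $x_i\in S_m$. Assign the word $\mu(x_i)$
to $X_i$. Under this assignment, each $U$ evaluates to $\mu(\widehat U)$.
Cancelling $p$ in~\eqref{eq:E3} shows that the equations of $\cS$ hold. By
Step~2, \eqref{eq:E4} gives $\ell(\widehat U)=\ell(\widehat V)$, so the length
equalities hold as well.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:undec}
For every ordinal $\alpha\ge\omega^\omega$, the existential theory of
$(\alpha,\times)$ is undecidable. It is also undecidable whether a
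quasi-identity holds for all ordinals, or for all ordinals below
$\omega^{\omega^\lambda}$ for any fixed $\lambda\ge1$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:wel} and~\ref{thm:red}. If $\times$ is a relation
symbol, introduce a variable for each subterm of $\cE$. In case~(ii), all
these subterms have values below $\omega^\omega$. For the second statement,
note that $\cE$ has no solution exactly when
\eqref{eq:E1}--\eqref{eq:E4} imply $zppt=zqpt$.
\end{proof}

By B\`es's theorem, the bound $\omega^\omega$ is optimal. The proof also
shows what the inequation is needed for.

\begin{corollary}\label{cor:succ}
It is undecidable whether a system of equations with the constants
$\omega$, $\omega+1$ and $\omega+2$ has a solution in nonzero ordinals in which
one designated unknown is a successor.
\end{corollary}
\begin{proof}
In $\cE$, substitute $p=\omega+1$, $q=\omega+2$ and $z=\omega$. Replace
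\eqref{eq:E5} with an equation $t'=t$, where $t'$ is the designated unknown.
The solution constructed from (i) makes $t$ a successor. Conversely, if $t$
is a successor, then~\eqref{eq:E5} holds by Fact~\ref{fact:basic}(d).
\end{proof}

\section{Decidability}\label{sec:dec}

We now turn to equations alone. Constants are ordinals below
$\varepsilon_0$, written in iterated Cantor normal form.

\begin{theorem}\label{thm:dec}
Fix any ordinal $\lambda$ and let $\delta=\omega^{\omega^\lambda}$. It is
decidable whether a finite system of multiplicative equations, with
constants below $\min(\delta,\varepsilon_0)$, has a solution in nonzero
ordinals below $\delta$. The same holds for solutions in arbitrary nonzero
ordinals.
\end{theorem}

The proof has three ingredients. We show that a solvable system has a
solution with a short description, that the correctness of a description is
expressible with ordinal addition and divisibility, and that the resulting
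formulas can be decided.

An equation that contains the constant $0$ is trivially true or false. By
introducing new unknowns, we may therefore assume that every equation has
the form $x=yz$ or $x=\gamma$, with $\gamma$ a nonzero constant. Let $N\ge1$ be
the number of unknowns plus the total number of terms in the Cantor normal
forms of these constants.

\subsection{Ordinals as words}
Let $\Gamma$ be the alphabet of all pairs $(c,g)$, where $c$ is a positive
integer and $g$ is a nonzero ordinal below $\omega^\lambda$. The
\emph{weight} of $(c,g)$ is $g$, and the weight $\wt{u}$ of a word $u$ is the
ordinal sum of the weights of its letters, from left to right. The
\emph{word} of $x=\omega^{e_n}c_n+\dots+\omega^{e_0}c_0<\delta$ is
\[
w(x)=(c_0,g_1)(c_1,g_2)\cdots(c_{n-1},g_n),
\qquad\text{where $e_{i-1}+g_i=e_i$.}
\]
We write $n(x)$ for its length $n$. Note that high terms of $x$ correspond
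to letters on the right, and that $\deg x=\val x+\wt{w(x)}$. The map
$x\mapsto(\val x,w(x),\lc x)$ is a bijection from the nonzero ordinals below
$\delta$ onto the triples formed by an ordinal below $\omega^\lambda$, a word
over $\Gamma$, and a positive integer. In these coordinates,
\eqref{eq:prod} reads as follows.

\begin{fact}\label{fact:cases}
For nonzero $x,y,z<\delta$, we have $x=yz$ if and only if one of the
following holds.
\begin{itemize}
\item[(L)] $\val z>0$, and
\[ \val x=\val y+\wt{w(y)}+\val z,\qquad w(x)=w(z),\qquad \lc x=\lc z. \]
\item[(F)] $\val z=0$, the word $w(z)$ is empty, and
\[ \val x=\val y,\qquad w(x)=w(y),\qquad \lc x=\lc y\cdot\lc z. \]
\item[(S)] $\val z=0$, the word $w(z)$ has the form $(c,g)w'$, and
\[ \val x=\val y,\qquad w(x)=w(y)\,(\lc y\cdot c,\,g)\,w',\qquad
\lc x=\lc z. \]
\end{itemize}
\end{fact}

A \emph{scheme} of size $K$ is a sequence $u_1,\dots,u_K$ of nonempty finite
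words in which each $u_i$ is obtained by one of three rules:
\begin{itemize}
\item $u_i$ is a letter;
\item $u_i=u_au_b$ for some $a,b<i$;
\item $u_i$ is a factor of $u_a^\infty$ for some $a<i$.
\end{itemize}
A scheme \emph{contains} a word if that word is empty or is one of the $u_i$.

\subsection{Truncating a solution}

\begin{proposition}\label{prop:trunc}
If the system has a solution in nonzero ordinals below $\delta$, then it has
one for which a scheme of size at most $24N^2$ contains the words of all
the unknowns.
\end{proposition}
\begin{proof}
Fix a solution and identify each unknown with its value. A \emph{state}
$\rho$ assigns to each unknown $x$ an integer with $0\le\rho(x)\le n(x)$. Let
$x^\rho$ be the sum of the $\rho(x)+1$ highest terms of $x$. Its word, which
we denote by $s_x$, is the suffix of $w(x)$ of length $\rho(x)$. We call $x$
\emph{complete} if $x^\rho$ is a successor, that is, if $x$ is a successor and
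$\rho(x)=n(x)$.

We start with $\rho(x)=n(x)$ if there is an equation $x=\gamma$, and with
$\rho(x)=0$ otherwise. A scheme of size at most $2N$ contains all the $s_x$.
We shall increase $\rho$ until the $x^\rho$ form a solution, extending the
scheme so that it always contains the current words $s_x$. The equations
$x=\gamma$ remain satisfied throughout, and $x^\rho\le x<\delta$.

In a given state, each equation $x=yz$ defines a \emph{link} between $x$ and
an unknown $v$, with an \emph{offset} $k$:
\[
(v,k)=\begin{cases}(z,0)&\text{if $z$ is not complete,}\\
(y,n(z))&\text{if $z$ is complete.}\end{cases}
\]
The link is \emph{tight} if $\rho(x)=\rho(v)+k$.

\medskip\noindent\textit{Claim 1.} If the link is tight, then
$x^\rho=y^\rho z^\rho$, and $s_v$ is a prefix of $s_x$.

If $z$ is not complete, then $z^\rho$ is a limit, so
$y^\rho z^\rho=\omega^{\deg y}z^\rho$. By~\eqref{eq:prod}, this is the sum of
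the $\rho(z)+1$ highest terms of $x$, and $s_x=s_z$ by~(L). If $z$ is
complete, then~\eqref{eq:prod} shows that $y^\rho z$ is obtained from $yz$ by
deleting the $n(y)-\rho(y)$ lowest terms. As $n(x)=n(y)+n(z)$, the result is
$x^\rho$. By (F) or~(S), the word $s_x$ is $s_y$ followed by $n(z)$ letters.
This proves the claim.

\medskip
A link can be traversed from $v$ to $x$ with \emph{shift} $k$, or from $x$ to
$v$ with shift $-k$. Suppose that it is traversed from $a$ to $b$ with shift
$\sigma$, and that $\rho(a)+\sigma\ge\rho(b)$. Then we allow a \emph{push}, which
replaces $\rho(b)$ with $\min(\rho(a)+\sigma,\,n(b))$.

\medskip\noindent\textit{Claim 2.} A push either makes $b$ newly complete or
leaves the link tight. It requires at most four new entries in the scheme.

We have $n(x)=n(v)+k$, except when $v=z$ is a successor that is not
complete, and in that case $n(x)\ge n(z)$. So $\rho(a)+\sigma$ can exceed $n(b)$
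only if $b$ is such a $z$, which the push then completes. This gives the
first assertion. For the second, we describe the new word $s_b$.
\begin{itemize}
\item If $z$ is not complete and the push goes from $z$ to $x$, it is $s_z$.
\item If $z$ is not complete and the push goes from $x$ to $z$, it is $s_x$,
unless $z$ becomes complete. In that case, by~(S), it is a letter followed
by a suffix of $s_x$.
\item If $z$ is complete and the push goes from $y$ to $x$, it is $s_y$ in
case~(F). In case~(S), it is $s_y$ followed by a letter and by a suffix of
$s_z$.
\item If $z$ is complete and the push goes from $x$ to $y$, it is a prefix of
$s_x$.
\end{itemize}
At most one factor, one letter and two concatenations are needed, which
proves the claim.

\medskip
We proceed in \emph{phases}. A phase ends as soon as some unknown becomes
newly complete, so the links do not change during a phase. They form a
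multigraph on the unknowns, and there are two cases.

\medskip\noindent\textit{Case 1: the shifts along every cycle sum to zero.}
Then there is an integer-valued function $\pi$ with $\pi(x)=\pi(v)+k$ for all
links. In each connected component, choose a root that maximises
$\rho-\pi$, and push away from the root along a spanning tree. These pushes
are allowed by the choice of the root, and there are at most $N$ of them in
total. If none of them ends the phase, then $\rho-\pi$ has become constant on
each component. All links are then tight, and by Claim~1 we have a
solution.

\medskip\noindent\textit{Case 2: some cycle has a nonzero sum.}
Then there is a simple cycle $a_0,a_1,\dots,a_r=a_0$, with $r\le N$, whose
shifts sum to some $G>0$. Let $G_i$ be the sum of the first $i$ shifts. By
restarting the cycle at an index $i<r$ that maximises $\rho(a_i)-G_i$, we may
assume that
\begin{equation}\label{eq:start}
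\rho(a_0)+G_i\ge\rho(a_i)\ge0\qquad\text{for $0\le i\le r$.}
\end{equation}
Imagine pushing around the cycle repeatedly. The pushes of the first lap
are allowed by~\eqref{eq:start}. In later laps, each push increases its
target by $G$, unless it ends the phase. Since $\rho$ is bounded, the phase
ends in some lap, say the $j$-th. If $j\le2$, we perform these pushes, of
which there are at most $2N$.

Suppose that $j>2$. Let $s$ be the word $s_{a_0}$ after the first lap, and
let $f$ be its prefix of length $G$. After each push of laps $2,\dots,j-1$,
the link just used is tight, and by~\eqref{eq:start} the words at its two
ends have length at least $G$. By Claim~1, these words have the same prefix
of length $G$. So each of these laps makes $s_{a_0}$ longer by $G$ letters
and preserves its prefix of length $G$. Since $s_{a_0}$ grows on the left,
it equals $f^{j-2}s$ after lap $j-1$.

We therefore perform the first lap, raise $\rho(a_0)$ directly to its value
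after lap $j-1$, and perform the pushes of lap $j$. The middle step needs
three new entries, namely $f$, $f^{j-2}$ and $f^{j-2}s$. The pushes of lap $j$
are still allowed and give the same values as before, because skipping laps
has only left their targets smaller. So they end the phase.

\medskip
Each phase adds at most $8N+3$ entries. Complete unknowns remain complete,
so we reach a solution after at most $N+1$ phases. The final scheme has
size at most $2N+(N+1)(8N+3)\le24N^2$.
\end{proof}

\subsection{Comparing the words of a scheme}
For ordinals $\xi$ and $\eta$, write $\eta\mid\xi$ if $\xi=\eta\cdot n$ for some
\emph{finite} $n$. An \emph{additive formula} is built with $\wedge$, $\vee$ and
$\exists$ from the atoms
\[ \xi+\eta=\zeta,\qquad\eta\mid\xi,\qquad\xi\ne0,\qquad\xi=\kappa, \]
where $\kappa<\min(\omega^\lambda,\varepsilon_0)$ is a constant. Variables range
over the ordinals below $\omega^\lambda$. We can express $\xi<\eta$ by
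$\exists\zeta\colon\zeta\ne0\wedge\xi+\zeta=\eta$. Hence we can express all
comparisons and their negations, as well as left subtraction. We can also
express that $r$ is the \emph{remainder} of $\xi$ modulo $\eta$, meaning that
$\xi=\eta\cdot n+r$ with $n$ finite and $r<\eta$. The remainder is unique when
it exists.

Consider schemes over a finite alphabet whose letters have nonzero weights
below $\omega^\lambda$. The \emph{shape} of a scheme records the alphabet and,
for each $i$, the rule used for $u_i$, including the letter or the indices
$a,b$ involved. Its \emph{parameters} are
\begin{itemize}
\item the weights of the letters and the weights $d_i=\wt{u_i}$;
\item for each factor rule, the weight $o_i$ of the prefix of $u_a^\infty$
that precedes a chosen occurrence of $u_i$.
\end{itemize}
Weights increase strictly along the prefixes of a word, so the shape and
the parameters determine the scheme.

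\begin{proposition}\label{prop:compare}
Given a shape, one can compute an additive formula which holds exactly for
the parameters of schemes of that shape. For all $i$ and $j$, one can also
compute an additive formula which, for such parameters, holds if and only
if $u_i=u_j$.
\end{proposition}
\begin{proof}
A \emph{cut} of $u_i^\infty$ is the weight of a finite prefix of $u_i^\infty$.
We define, by induction on $i$, a formula $\Cut_i(\alpha)$ which says that
$\alpha$ is such a cut. It requires $\alpha$ to have a remainder $r$ modulo
$d_i$, and adds the following condition:
\begin{itemize}
\item for a letter rule, $r=0$;
\item for $u_i=u_au_b$, either $r<d_a$ and $\Cut_a(r)$, or $r=d_a+r'$ with
$\Cut_b(r')$;
\item for a factor of $u_a^\infty$, $\Cut_a(o_i+r)$.
\end{itemize}
The first formula of the proposition says that all weights are nonzero,
that $d_i$ is the weight of the letter in a letter rule, that $d_i=d_a+d_b$
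in a concatenation rule, and that $\Cut_a(o_i)$ and $\Cut_a(o_i+d_i)$ hold in
a factor rule. Its correctness follows by induction along the shape.

Next we construct a formula $\Match_{i,j}(\alpha,\beta,\gamma)$ with the
following meaning: $\alpha$ and $\alpha+\gamma$ are cuts of $u_i^\infty$,
$\beta$ and $\beta+\gamma$ are cuts of $u_j^\infty$, and the two factors
delimited by these cuts are equal. This suffices, since $u_i=u_j$ is
equivalent to $d_i=d_j\wedge\Match_{i,j}(0,0,d_i)$.

We use induction on $i+j$. The four conditions on cuts are included as
conjuncts, and from now on we assume that they hold. If $u_i$ and $u_j$ both
come from letter rules, the factors are equal exactly when $\gamma=0$ or the
two rules name the same letter.

Otherwise, the suffix of $u_i^\infty$ that starts at $\alpha$ is $\bar u^\infty$
for a cyclic shift $\bar u$ of $u_i$. Its weight $\tau=\wt{\bar u}$ is
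definable: if $r$ is the remainder of $\alpha$ modulo $d_i$ and $d_i=r+r'$, then
$\tau=r'+r$. Define $\bar v$ and $\tau'=\wt{\bar v}$ in the same way from $u_j$
and $\beta$. Consider the condition
\begin{quote}
$(*)$\quad $u_i$ does not come from a letter rule, and either $u_j$ does or
$\tau'\le\tau$.
\end{quote}
Either $(*)$ or its counterpart with the two sides exchanged holds. The
formula is a disjunction over these two cases, and we describe the first.

Suppose that $\bar u\bar u$ is a prefix of $\bar v^\infty$. Then $\bar u$ and
$\bar v$ are both prefixes of $\bar v^\infty$, so $(*)$ implies
$|\bar v|\le|\bar u|$. By Theorem~\ref{thm:fw}, $\bar u^\infty=\bar v^\infty$.
Consequently, the two factors of weight $\gamma$ are equal if and only if
$\bar u^\infty$ and $\bar v^\infty$ have a common prefix of weight
\[ \gamma'=\min(\gamma,\tau+\tau). \]

The prefix of $\bar u^\infty$ of weight $\gamma'$ is the factor of $u_iu_iu_i$
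that starts at $r$ and has weight $\gamma'$. Cut it at the boundaries between
the copies of $u_i$ and, if $u_i=u_au_b$, also at the boundaries between
$u_a$ and $u_b$. This gives at most six pieces. By the rule for $u_i$, the
$h$-th piece is a factor of $u_{a_h}^\infty$ for some $a_h<i$. Its starting cut
$\alpha_h$ and its weight $\gamma_h$ are obtained from $r$, $\gamma'$ and the
parameters by additions and left subtractions, after a finite case
distinction on comparisons. In each case, the common prefix exists exactly
when
\[
\bigwedge_h\Match_{a_h,j}
(\alpha_h,\ \beta+\gamma_1+\dots+\gamma_{h-1},\ \gamma_h)
\]
holds. These formulas are available by induction.
\end{proof}

\subsection{Deciding additive formulas}

\begin{lemma}\label{lem:additive}
Satisfiability of additive formulas is decidable. The same algorithm works
for all $\lambda\ge\varepsilon_0$.
\end{lemma}
\begin{proof}
It suffices to treat a conjunction of atoms. Suppose that it has a
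solution. Let $H$ be the set consisting of the exponents that occur in the
constants and the degrees of the nonzero values of the variables. Then $H$
is a set of ordinals below $\lambda$, and its size is bounded in terms of the
formula. Delete from every value all terms whose exponent is not in $H$.
This keeps the constants and all leading terms. It preserves the atoms
$\xi+\eta=\zeta$, by the rule for sums. It also preserves $\eta\mid\xi$,
because for $\eta\ne0$ this atom says that $\xi=0$ or that
\[ \deg\xi=\deg\eta,\qquad\lc\eta\text{ divides }\lc\xi,\qquad\xi^-=\eta^- . \]

So we may look for a solution whose exponents lie in a set $H$ of bounded
size that includes the exponents of the constants. Each value is then a
vector in $\N^H$. Whether an atom holds depends only on these vectors and on
the position of the constants' exponents in the finite chain $H$. There are
finitely many such arrangements. To see which of them occur below
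$\lambda$, we need the number of ordinals below the least of these exponents,
between consecutive ones, and between the greatest and $\lambda$. These
numbers, finite or infinite, can be read off the Cantor normal forms. For
$\lambda\ge\varepsilon_0$, the last one is always infinite.

For each arrangement that occurs, we distinguish cases according to the
highest nonzero coordinate of each vector, if any. The atoms then become
linear conditions and divisibilities between natural numbers, and
Theorem~\ref{thm:pad} applies.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $M$ be the number of equations of the form $x=yz$, and put
$K=24N^2+6M+2N$. Suppose that the system has a solution. By
Proposition~\ref{prop:trunc}, it has one for which a scheme of size at most
$K$ contains the following words:
\begin{itemize}
\item the word of each unknown;
\item for each equation $x=yz$ that falls under~(S), the word $w'$, the
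letters $(c,g)$ and $(\lc y\cdot c,g)$, and the words $(c,g)w'$ and
$w(y)(\lc y\cdot c,g)w'$, built from them by concatenation rules;
\item the word of each constant, built from its letters by concatenation
rules.
\end{itemize}
At most $K$ letters of $\Gamma$ occur in this scheme, and we may rename them
$1,2,\ldots$, keeping their weights.

The algorithm enumerates all \emph{candidates}. A candidate consists of a
shape of size at most $K$ over such an alphabet, a choice of (L), (F) or~(S)
for each equation $x=yz$, and, for each word in the list above, either its
index in the shape or the information that it is empty. The listed letters
and concatenations must be given by the corresponding rules, with empty
words omitted. There are finitely many candidates.

For a given candidate, we introduce ordinal variables for the parameters of
the scheme and for the valuations $\val x$. We also introduce positive
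integer variables for the leading coefficients $\lc x$ and for the first
component $c_a$ of each letter $a$. The conditions of Fact~\ref{fact:cases}
and the equations $x=\gamma$ then split into three groups.
\begin{enumerate}
\item Equalities between words of the scheme. We discard the candidate if
an empty word has to equal a nonempty one.
\item Additive conditions on valuations and weights. These include that the
two letters in each instance of~(S) have the same weight, and that the
letters of the constants have the prescribed weights.
\item Equations between products of positive integer variables and integer
constants.
\end{enumerate}
By Proposition~\ref{prop:compare}, the first two groups, together with the
requirement that the parameters come from a scheme, form an additive
formula. We decide it by Lemma~\ref{lem:additive}. The third group shares no
variables with the first two. It amounts to one system of linear equations
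over $\N$ for each prime that divides an integer constant, since all other
primes can be given exponent zero. So it is decidable too. We accept if,
for some candidate, both tests succeed.

If the system has a solution, the candidate described at the beginning is
accepted. Conversely, suppose that a candidate is accepted. Map each letter
$a$ to $(c_a,\wt{a})\in\Gamma$. This map need not be injective, but it
preserves weights and equalities between words. The resulting triples
$(\val x,w(x),\lc x)$ define nonzero ordinals below $\delta$, and these solve
the system by Fact~\ref{fact:cases}.

Finally, the algorithm is the same for all $\lambda\ge\varepsilon_0$, and every
solution in ordinals lies below $\omega^{\omega^\lambda}$ for some such
$\lambda$. This proves the last statement.
\end{proof}

\begin{corollary}\label{cor:positive}
For $\delta=\omega^{\omega^\lambda}$, the positive existential theory of
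$(\delta,\times)$, with the predicate $x\ne0$ and with all constants below
$\min(\delta,\varepsilon_0)$, is decidable.
\end{corollary}
\begin{proof}
Pass to disjunctive normal form and distinguish cases according to which
unknowns are zero. An equation with a zero factor on both sides is true,
and one with a zero factor on exactly one side is false. The remaining
equations are handled by Theorem~\ref{thm:dec}.
\end{proof}

The interpretation of addition and divisibility in~\cite[Section~4]{BC19}
uses negation only to exclude zero. So, for $\lambda\ge1$, any proof of
Corollary~\ref{cor:positive} must decide the positive existential theory of
$(\N,0,1,+,\mid)$, and the appeal to Theorem~\ref{thm:pad} is to be expected.

\section{Conclusion}

Equations over ordinal multiplication are decidable, with constants and
with the requirement that the unknowns be nonzero. From $\omega^\omega$ on,
one inequation makes them undecidable, even without constants. Comparing
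Corollaries~\ref{cor:succ} and~\ref{cor:positive} locates the border:
equations can require an unknown to be a limit, by $2x=x$, but the
requirement that it be a successor already leads to undecidability.

Two quantitative questions remain. We have not tried to bound the running
time of the algorithm, and we do not know whether the problem is harder than
existential arithmetic with addition and divisibility. We also do not know
for which numbers of variables the quasi-identities of ordinal
multiplication are decidable.

\end{document}
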